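\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Grass}{\mathrm{G}}

\title[Spherical Schubert varieties in the Grassmannian]{A short proof of the classification of spherical Schubert varieties in the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X(w)$ be a Schubert variety in the Grassmannian $\Grass_{d,N}$ that is stable under a Levi subgroup $L$ of $\GL_N$. Hodges and Lakshmibai determined when $X(w)$ is $L$-spherical by decomposing its homogeneous coordinate ring into $L$-modules. We give a short proof of their theorem that needs no such decomposition. In the spherical cases, row and column operations produce a dense Borel orbit. In every other case, a cross-ratio or a triple ratio supplies two independent highest weight vectors of the same weight.
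\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A normal variety with an action of a connected reductive group is \emph{spherical} if some orbit of a Borel subgroup is dense. Toric varieties and flag varieties are the basic examples; see \cite{Perrin} for a survey. A Schubert variety is stabilized by a parabolic subgroup, and hence by the Levi subgroups inside it. This raises the question of which Schubert varieties are spherical for which Levi subgroups.

For the Grassmannian the answer was found by Hodges and Lakshmibai \cite{HL2}. Their proof starts from the decomposition of the homogeneous coordinate ring into tensor products of skew Weyl modules, obtained in \cite{HL1} by standard monomial theory. It then analyzes multiplicities using the Littlewood--Richardson rule and the Thomas--Yong classification of multiplicity-free skew Schur functions \cite{TY}. For complete flag varieties the question was later settled by Gao, Hodges and Yong \cite{GHY} and by Can and Saha \cite{CS}. Recently Min \cite{Min} treated all partial flag varieties of type A by means of Lakshmibai--Seshadri paths, with a proof that invokes the Grassmannian classification. We know of no earlier proof of that classification independent of \cite{HL2}. In this paper we give one that uses little more than linear algebra.

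To state the theorem, let $0<d<N$, and let $L=\GL_{N_1}\times\cdots\times\GL_{N_b}$ be a block diagonal subgroup of $\GL_N=\GL_N(\C)$. It divides $\{1,\ldots,N\}$ into consecutive intervals $I_1,\ldots,I_b$ of sizes $N_1,\ldots,N_b$, called the \emph{blocks}. The Schubert varieties $X(w)\subseteq\Grass_{d,N}$ are indexed by the $d$-element subsets $w$ of $\{1,\ldots,N\}$, and we put $h_k=|w\cap I_k|$. As in \cite{HL2}, the quadruple $(w,d,N,L)$ is called \emph{stable} if $L$ preserves $X(w)$, and \emph{reduced} if $1\notin w$ and $N\in w$. We write $\C[X(w)]$ for the homogeneous coordinate ring in the Pl\"ucker embedding.

\begin{theorem}[Hodges--Lakshmibai \cite{HL2}]
\label{t:main}
Let $(w,d,N,L)$ be stable and reduced. Then $X(w)$ is $L$-spherical if and only if $\C[X(w)]$ is a multiplicity free $L$-module, and this happens exactly in the following cases.
\begin{enumerate}[label=(\roman*)]
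\item $b\leq 2$.
\item $b=3$, and at least one of these holds: $N_2=1$; $h_1+1\geq N_1$; $h_2=N_2$ and $h_1+2\geq N_1$; $h_2>0$ and $h_3<2$; $h_2=0$ and $h_3\leq 2$.
\item $b\geq 4$, and either $p=2$ or $h_1+\cdots+h_{p-1}+1\geq N_1+\cdots+N_{p-1}$.
\end{enumerate}
Here $p$ is the least index with $1<p<b-1$ and $h_{p+1}+\cdots+h_b<2$, and $p=b-1$ if there is no such index.
\end{theorem}

We prove three implications. First, if one of (i)--(iii) holds, then $X(w)$ is spherical. For this we view the open cell as a space of block matrices, and reduce to the fact that the triangular group has a dense orbit on pairs consisting of a flag and a line. Second, sphericity implies multiplicity freeness, by a standard argument. Third, if none of (i)--(iii) holds, then $X(w)$ contains a suitably placed copy of $\Grass_{2,4}$ or $\Grass_{3,6}$. In the Pl\"ucker coordinates of that copy, consider
\begin{equation}
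\label{e:ratios}
\frac{[13][24]}{[14][23]}\qquad\text{or}\qquad\frac{[126][234][456]}{[124][256][346]},
\end{equation}
respectively. The numerator and denominator give independent highest weight vectors of equal weight, so $\C[X(w)]$ is not multiplicity free. Besides basic facts on algebraic groups, we use only the irreducibility of the determinant and the textbook properties of Schubert varieties recalled in Section~\ref{subsec:schubert}.

Several ingredients have precedents. The passage to block matrices is of the kind used for double flag varieties by Panyushev \cite{Pan} and Ponomareva \cite{Pon}, and a similar splitting of the open cell appears in \cite{GHY}. The modules in Lemma~\ref{l:pair} are known multiplicity free spaces \cite{BR,Leahy}, but we treat them directly. The functions \eqref{e:ratios} are, up to sign, the cross-ratio of four lines in $\C^2$ and the triple ratio of three flags in $\C^3$ (see \cite{FG}). These two configurations also obstruct finiteness in the work of Magyar, Weyman and Zelevinsky \cite{MWZ}. Finally, the sets $\Theta(m)\leq w$ below are the degree one heads of \cite{HL1,HL2}. Our choices of $m$ in Proposition~\ref{p:necessary} are close to those made in \cite{HL2}, where multiplicities in degrees two and three are detected through Littlewood--Richardson coefficients.

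Section~\ref{sec:prelim} contains background and three short lemmas. Section~\ref{sec:criteria} gives a criterion for sphericity and a criterion for a multiplicity to occur. Section~\ref{sec:class} applies them to prove the theorem.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $(w,d,N,L)$ is stable and reduced. We write $B_n$ for the group of invertible upper triangular $n\times n$ matrices, and $B_L=B_N\cap L$, which is a Borel subgroup of $L$.

\subsection{Schubert varieties}
\label{subsec:schubert}
Let $e_1,\ldots,e_N$ be the standard basis of $\C^N$. For $\tau\subseteq\{1,\ldots,N\}$, let $e_\tau$ be the wedge product of the $e_i$ with $i\in\tau$, in increasing order. The Pl\"ucker coordinates $\Delta_\tau$, for $|\tau|=d$, form the basis of $(\bigwedge^d\C^N)^*$ dual to the $e_\tau$. For $d$-subsets, $\tau\leq\sigma$ means that the increasing list of $\tau$ is entrywise at most that of $\sigma$. Replacing an element of a subset by a smaller one lowers the subset in this order.

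The Schubert variety $X(w)$ is the closure of the cell $B_N[e_w]$. It is irreducible and normal \cite{RR}. We use two further standard facts; see \cite{LB}.
\begin{enumerate}[label=(S\arabic*)]
\item A point of $\Grass_{d,N}$ lies in $X(w)$ if and only if all $\Delta_\tau$ with $\tau\nleq w$ vanish at it.
\item The cell consists of the subspaces with a basis of the form $e_y+\sum_{x\notin w,\,x<y}c_{xy}e_x$, $y\in w$. The coefficients $c_{xy}$ identify it with an affine space.
\end{enumerate}

For an integer vector $m=(m_1,\ldots,m_b)$ with $0\leq m_k\leq N_k$, let $\Theta(m)$ consist of the $m_k$ largest elements of $I_k$ for each $k$. We call sets of this form \emph{terminal}.

\begin{lemma}
\label{l:terminal}
The set $w$ is terminal, so $w=\Theta(h)$. If $\theta$ is a terminal $d$-subset, then $\Delta_\theta$ is a $B_L$-eigenvector.
\end{lemma}
\begin{proof}
Suppose $i\in w$ and $i+1\notin w$ lie in the same block. The permutation matrix exchanging them lies in $L$ and sends $[e_w]$ to a point $[e_\tau]$ with $\tau\nleq w$. By (S1) this contradicts stability. For the second claim, $B_L$ preserves the span of the $e_i$ with $i\notin\theta$. Hence it preserves the annihilator of this span, whose top exterior power is $\C\Delta_\theta$.
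\end{proof}

Set $a_k=N_k-h_k$. Since $w$ is terminal, the conditions $1\notin w$ and $N\in w$ say that
\begin{equation}
\label{e:reduced}
a_1\geq1\qquad\text{and}\qquad h_b\geq1.
\end{equation}

\subsection{Spherical varieties}
By highest weight theory, a rational $L$-module is multiplicity free if and only if any two $B_L$-eigenvectors of the same weight are proportional. The next lemma is the easy half of a criterion of Vinberg and Kimelfeld \cite{VK}.

\begin{lemma}
\label{l:VK}
If $X(w)$ is $L$-spherical, then $\C[X(w)]$ is multiplicity free.
\end{lemma}
\begin{proof}
Let $f$ and $f'$ be $B_L$-eigenvectors of the same weight. A scalar matrix $t\in B_L$ acts in degree $r$ by $t^{-dr}$, so $f$ and $f'$ are homogeneous of the same degree. Thus $f/f'$ is a $B_L$-invariant rational function on $X(w)$. It is constant because $B_L$ has a dense orbit.
\end{proof}

\subsection{Row and column operations}

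\begin{lemma}
\label{l:pair}
Let $n\geq1$ and $s,t\geq0$, with $t\leq1$ or $n\leq2$. Then $B_n\times B_s\times B_t$ has a dense orbit on pairs $(x,y)$ of matrices of sizes $n\times s$ and $n\times t$, for the action $(x,y)\mapsto(gxu^{-1},gyv^{-1})$. The same holds for sizes $s\times n$ and $t\times n$ and the action $(x,y)\mapsto(uxg^{-1},vyg^{-1})$.
\end{lemma}
\begin{proof}
Let $F_s$ be the variety of flags in $\C^n$ with members of dimensions $1,\ldots,\min(n,s)$. On the open set of $n\times s$ matrices whose first $\min(n,s)$ columns are independent, the spans of the initial columns define a $\GL_n$-equivariant map onto $F_s$. Its fibers are the $B_s$-orbits, since $B_s$ lets us rescale each column and add to it any combination of earlier columns. As dense orbits are open, it suffices to find a dense $B_n$-orbit in $F_s\times F_t$.

The flag $\phi\in F_s$ given by $e_n,e_{n-1},\ldots$ has a dense $B_n$-orbit and is fixed by the diagonal torus. By hypothesis $F_t$ is $\mathbb{P}^{n-1}$ or a point, so some $\psi\in F_t$ has a dense torus orbit. The closure of $B_n(\phi,\psi)$ therefore contains $\{\phi\}\times F_t$, and hence the dense set $B_n\phi\times F_t$.

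The second statement follows by reflecting matrices in the antidiagonal, which reverses products and preserves upper triangularity.
\end{proof}

\section{Reductions and a Multiplicity Criterion}
\label{sec:criteria}

Let $Z_{ij}$ be the space of $a_i\times h_j$ matrices, and set
\[
Z=\bigoplus_{1\leq i<j\leq b}Z_{ij},\qquad K=\prod_{k=1}^b(B_{a_k}\times B_{h_k}).
\]
An element $(g_k,u_k)_k$ of $K$ acts on $Z_{ij}$ by $z_{ij}\mapsto g_iz_{ij}u_j^{-1}$.

\begin{proposition}
\label{p:slice}
If $K$ has a dense orbit in $Z$, then $X(w)$ is $L$-spherical.
\end{proposition}
\begin{proof}
Since $w$ is terminal, elements $x\in I_i\setminus w$ and $y\in I_j\cap w$ satisfy $x<y$ exactly when $i\leq j$. By (S2), the cell therefore consists of the graphs of the linear maps
\[
z\colon\langle e_y:y\in w\rangle\longrightarrow\langle e_x:x\notin w\rangle,\qquad z\in\bigoplus_{i\leq j}Z_{ij}.
\]
The $k$th factor of $B_L$ consists of the matrices $\left(\begin{smallmatrix}g_k&c_k\\0&u_k\end{smallmatrix}\right)$ with $g_k\in B_{a_k}$, $u_k\in B_{h_k}$ and $c_k\in Z_{kk}$. The elements with all $c_k=0$ form the group $K$, acting as above. The elements with all $g_k=1$ and $u_k=1$ add $c_k$ to $z_{kk}$ and leave the $z_{ij}$ with $i<j$ unchanged. So if $Kz$ is dense in $Z$, then $B_Lz$ contains $Kz+\bigoplus_kZ_{kk}$, which is dense in the cell.
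\end{proof}

Certain summands can be discarded when looking for a dense orbit.

\begin{lemma}
\label{l:discard}
Let $Y$ be a sum of some of the summands of $Z$ other than $Z_{ij}$. Suppose that $h_j=1$ and no nonzero summand of $Y$ has first index $i$, or that $a_i=1$ and no nonzero summand of $Y$ has second index $j$. If $K$ has a dense orbit in $Y$, then it has one in $Y\oplus Z_{ij}$.
\end{lemma}
\begin{proof}
In the first case, the factor $B_{a_i}$ acts trivially on $Y$, and some column vector $v$ has a dense $B_{a_i}$-orbit in $Z_{ij}=\C^{a_i}$. Let $Ky$ be dense in $Y$. The closure of $K(y,v)$ contains $\{y\}\times Z_{ij}$, and hence the dense set $Ky\times Z_{ij}$. In the second case use $B_{h_j}$ in the same way.
\end{proof}

We turn to the criterion for a multiplicity. Let $\varepsilon_1,\ldots,\varepsilon_b$ be the standard basis of $\mathbb{Z}^b$.

\begin{proposition}
\label{p:ratio}
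Let $\Theta(m)$ be a $d$-subset with $\Theta(m)\leq w$.
\begin{enumerate}[label=(\alph*)]
\item If there are indices $1<i<j<b$ with $m_1<N_1$, $m_i<N_i$, $m_j>0$ and $m_b>0$, then $\C[X(w)]_2$ is not multiplicity free.
\item If $b=3$, $m_1\leq N_1-2$, $0<m_2<N_2$ and $m_3\geq2$, then $\C[X(w)]_3$ is not multiplicity free.
\end{enumerate}
\end{proposition}
\begin{proof}
In the two cases put, respectively,
\[
\begin{array}{lll}
r=2,\quad&S=\Theta(m-\varepsilon_j-\varepsilon_b),\quad&S'=\Theta(m+\varepsilon_1+\varepsilon_i);\\[3pt]
r=3,&S=\Theta(m-\varepsilon_2-2\varepsilon_3),\quad&S'=\Theta(m+2\varepsilon_1+\varepsilon_2).
\end{array}
\]
Then $S\subset S'$, the difference $S'\setminus S$ has $2r$ elements $q_1<\cdots<q_{2r}$, and $\Theta(m)=S\cup\{q_{r+1},\ldots,q_{2r}\}$. For an $r$-subset $J$ of $\{1,\ldots,2r\}$, write $\tau_J=S\cup\{q_l:l\in J\}$ and $[J]=\Delta_{\tau_J}$. Note that $\tau_J\leq\Theta(m)\leq w$. Let $f,f'\in\C[X(w)]_r$ be the numerator and denominator of the corresponding fraction in \eqref{e:ratios}.

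We first show that $f$ and $f'$ are linearly independent. Given a $2r\times r$ matrix, regard its columns $x_1,\ldots,x_r$ as vectors in $\langle e_{q_1},\ldots,e_{q_{2r}}\rangle$. The decomposable vector $e_S\wedge x_1\wedge\cdots\wedge x_r$ is a combination of the $e_{\tau_J}$, so by (S1) it lies in the affine cone over $X(w)$. The value of $[J]$ on it is, up to sign, the maximal minor with row set $J$. These minors are irreducible polynomials in the matrix entries, and no two are proportional. By unique factorization, $f$ and $f'$ pull back to linearly independent polynomials.

Next, every $\tau_J$ occurring in $f$ or $f'$ is terminal. In case (a) this holds because $S$ and $S'$ are terminal and the $q_l$ lie in four different blocks. In case (b) the three blocks contain the pairs $\{q_1,q_2\}$, $\{q_3,q_4\}$ and $\{q_5,q_6\}$. Thus $\tau_J$ is terminal provided that $l+1\in J$ for every odd $l\in J$, and the six sets $J$ in \eqref{e:ratios} have this property. By Lemma~\ref{l:terminal}, $f$ and $f'$ are $B_L$-eigenvectors. Their weights agree, since each index occurs equally often in both.
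\end{proof}

\begin{example}
Let $d=4$, $N=9$ and $L=\GL_3\times\GL_3\times\GL_3$. For $w=\{3,5,6,9\}$, the summands $Z_{12}$, $Z_{13}$ and $Z_{23}$ have sizes $2\times2$, $2\times1$ and $1\times1$. We discard $Z_{23}$ and apply Lemma~\ref{l:pair} to the other two, so $X(w)$ is spherical. For $w=\{3,6,8,9\}$, Proposition~\ref{p:ratio}(b) applies with $m=(1,1,2)$. The two highest weight vectors are $\Delta_{1239}\Delta_{2356}\Delta_{3689}$ and $\Delta_{1236}\Delta_{2389}\Delta_{3569}$.
\end{example}

\section{Classification}
\label{sec:class}

We first rewrite the conditions of Theorem~\ref{t:main} using \eqref{e:reduced}. For $b=3$, condition (ii) becomes
\begin{equation}
\label{e:three}
N_2=1,\quad\text{or }a_1=1,\quad\text{or }h_3=1,\quad\text{or }(a_2=0\text{ and }a_1\leq2),\quad\text{or }(h_2=0\text{ and }h_3\leq2).
\end{equation}
For $b\geq4$, condition (iii) becomes
\begin{equation}
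\label{e:four}
p=2\qquad\text{or}\qquad a_1+\cdots+a_{p-1}=1.
\end{equation}

\begin{proposition}
\label{p:sufficient}
If one of \textup{(i)--(iii)} holds, then $X(w)$ is $L$-spherical.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:slice} it suffices to find a dense $K$-orbit in $Z$, and we may discard summands as in Lemma~\ref{l:discard}. Lemma~\ref{l:pair} gives a dense orbit in any single summand (take $t=0$). For $b\geq3$ it also gives one in
\begin{itemize}
\item[(R)] $Z_{12}\oplus Z_{1b}$, if $h_2=1$ or $h_b=1$ or $a_1\leq2$;
\item[(C)] $Z_{1b}\oplus Z_{b-1,b}$, if $a_1=1$ or $a_{b-1}=1$ or $h_b\leq2$.
\end{itemize}

\noindent\textbf{Case 1}: $b\leq2$. Here $Z$ has at most one summand.

\smallskip
\noindent\textbf{Case 2}: $b=3$. Here $Z=Z_{12}\oplus Z_{13}\oplus Z_{23}$. If $h_3=1$, discard $Z_{23}$ and use (R). If $a_1=1$, discard $Z_{12}$ and use (C). Since $N_2=a_2+h_2$, condition \eqref{e:three} leaves two possibilities. One is that $a_2=0$, with $h_2=1$ or $a_1\leq2$; then $Z_{23}=0$ and (R) applies. The other is that $h_2=0$, with $a_2=1$ or $h_3\leq2$; then $Z_{12}=0$ and (C) applies.

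\smallskip
\noindent\textbf{Case 3}: $b\geq4$. By \eqref{e:reduced} and \eqref{e:four}, we have $a_i=0$ for $1<i<p$. By \eqref{e:reduced} and the definition of $p$, we have $h_j=0$ for $p<j<b$. Hence
\[
Z=(Z_{12}\oplus\cdots\oplus Z_{1p})\oplus Z_{1b}\oplus(Z_{pb}\oplus\cdots\oplus Z_{b-1,b}).
\]
If $p>2$, then $a_1=1$ and we discard the summands in the first bracket. If $p<b-1$, then $h_b=1$ and we discard those in the second. For $2<p<b-1$ this leaves only $Z_{1b}$. For $p=2$ it leaves (R) with $h_b=1$, and for $p=b-1$ it leaves (C) with $a_1=1$.
\end{proof}

\begin{proposition}
\label{p:necessary}
If none of \textup{(i)--(iii)} holds, then $\C[X(w)]_2$ or $\C[X(w)]_3$ is not multiplicity free.
\end{proposition}
\begin{proof}
We find a vector $m$ to which Proposition~\ref{p:ratio} applies. It will be obtained from $h$ by moving units to earlier coordinates, so that $\Theta(m)\leq\Theta(h)=w$ automatically.

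\smallskip
\noindent\textbf{Case 1}: $b=3$. Since \eqref{e:three} fails, each of $a_1$, $N_2$ and $h_3$ is at least $2$. Moreover $a_1\geq3$ if $a_2=0$, and $h_3\geq3$ if $h_2=0$. Take $m=h+\varepsilon_1-\varepsilon_2$ if $a_2=0$, take $m=h+\varepsilon_2-\varepsilon_3$ if $h_2=0$, and take $m=h$ otherwise. Then Proposition~\ref{p:ratio}(b) applies.

\smallskip
\noindent\textbf{Case 2}: $b\geq4$. Since \eqref{e:four} fails, we have $2<p\leq b-1$ and $a_1+\cdots+a_{p-1}\geq2$. As $1<p-1<b-1$, the definition of $p$ gives $h_p+\cdots+h_b\geq2$. Start with $m=h$. If $a_2=\cdots=a_{p-1}=0$, then $a_1\geq2$, and we add $\varepsilon_1-\varepsilon_2$ to $m$. If $h_p=\cdots=h_{b-1}=0$, then $h_b\geq2$, and we add $\varepsilon_{b-1}-\varepsilon_b$ to $m$. These two changes affect disjoint coordinates and keep $0\leq m_k\leq N_k$. The resulting vector has $m_1<N_1$ and $m_b>0$. It also has $m_i<N_i$ for some $1<i<p$, and $m_j>0$ for some $p\leq j<b$. So Proposition~\ref{p:ratio}(a) applies.
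\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If one of (i)--(iii) holds, then $X(w)$ is $L$-spherical by Proposition~\ref{p:sufficient}. If $X(w)$ is $L$-spherical, then $\C[X(w)]$ is multiplicity free by Lemma~\ref{l:VK}. If $\C[X(w)]$ is multiplicity free, then one of (i)--(iii) holds by Proposition~\ref{p:necessary}.
\end{proof}

The proof shows that a single graded piece decides the question, as is also implicit in \cite{HL2}.

\begin{corollary}
Let $(w,d,N,L)$ be stable and reduced. Then $X(w)$ is $L$-spherical if and only if $\C[X(w)]_3$ is multiplicity free.
\end{corollary}
\begin{proof}
The ring $\C[X(w)]$ is a domain, so multiplication by the $B_L$-eigenvector $\Delta_w$ carries a multiplicity in degree two to one in degree three. Now apply Theorem~\ref{t:main} and Proposition~\ref{p:necessary}.
\end{proof}

\end{document}
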